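\documentclass[11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\done}{\hfill$\square$\bigskip}

\begin{document}

\title{A Short Proof That Most Functions of Odd Degree Are Not APN Infinitely Often}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Aubry, McGuire and Rodier showed that a polynomial over $\F_{2^m}$ of odd degree
can be APN on infinitely many extensions only if its degree is a Gold number or a
Kasami-Welch number. Their proof rests on the monomial case, which was settled in
three papers by Janwa-McGuire-Wilson, Jedlicka and Hernando-McGuire.
We give a short proof of the whole theorem, including the monomial case, from
B\'ezout's theorem, the Cauchy-Schwarz inequality and the Lang-Weil bound.
\end{abstract}

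\section{Introduction}

Let $q$ be a power of 2 and let $f\in\F_q[x]$.
One says that $f$ is \emph{almost perfect nonlinear} (APN) on $\F_{q^n}$ if no equation
\[
f(x+a)+f(x)=b,\qquad a,b\in\F_{q^n},\quad a\neq0,
\]
has more than two solutions in $\F_{q^n}$.
The notion comes from the design of ciphers that withstand differential attacks \cite{ny}.
If $f$ is APN on $\F_{q^n}$ for infinitely many $n$, it is called \emph{exceptional}.

The classical examples over $\F_2$ are the monomials whose exponent is a Gold number
$2^k+1$ or a Kasami-Welch number $4^k-2^k+1$.
Aubry, McGuire and Rodier \cite{AMR} conjectured that there are no others up to CCZ
equivalence. Their main theorem says that a polynomial whose degree is odd, and of
neither of these two forms, is not exceptional.
We reprove it here as Theorem \ref{main}.

For odd $d\geq3$, let $\Gamma$ be the projective plane curve over $\overline{\F}_2$ defined by
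\[
F(x,y,z)=x^d+y^d+z^d+(x+y+z)^d .
\]
By a \emph{component} of $\Gamma$ we always mean an absolutely irreducible one.
The lines $x=y$, $x=z$ and $y=z$ are components, which we call \emph{trivial}.
The difficult step is to find a nontrivial component defined over $\F_2$, and in
\cite{AMR} this step is quoted from earlier work. Throughout the paper we write
\[
d=Q\ell+1,\qquad Q=2^i\geq2,\qquad \ell\ \textrm{odd},\qquad e=\gcd(\ell,Q-1),
\]
so that Gold numbers correspond to $\ell=1$ and Kasami-Welch numbers to $\ell=Q-1$.
For the other values of $d$, the required component was found by
Janwa, McGuire and Wilson \cite{JMW} when $Q=2$, by Jedlicka \cite{Je} when $e<\ell$,
and by Hernando and McGuire \cite{HM} when $e=\ell$.
We know of no other proof; see \cite{KM} for a recent summary.
In \cite{HM}, which is the closest work to ours, the singular points are sorted into five
classes, the equation is factored over $\F_2$, each factor is split into conjugates, and
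B\'ezout's theorem is applied within and across these families to reach a contradiction.

We will instead single out one component by a numerical property.
Frobenius preserves the property, so it must fix that component.
The tool is the following lemma.

\begin{lemma}\label{unique}
Let $d_1,\dots,d_r$ be positive numbers and $v_1,\dots,v_r$ vectors in a real Euclidean space.
Suppose that $v_j\cdot v_k=d_jd_k$ whenever $j\neq k$, and that $\|\sum v_j\|<\sum d_j$.
Then $\|v_j\|<d_j$ for exactly one $j$.
\end{lemma}

Proof:
The cross terms cancel in
\[
0<\Bigl(\sum d_j\Bigr)^2-\Bigl\|\sum v_j\Bigr\|^2=\sum\bigl(d_j^2-\|v_j\|^2\bigr),
\]
so there is at least one such index. Two such indices $j\neq k$ would give
$d_jd_k=v_j\cdot v_k\leq\|v_j\|\,\|v_k\|<d_jd_k$.
\done

This is the familiar linear algebra of forms of signature $(1,N)$, as used with the Hodge
index theorem. We apply it with $d_j$ the degrees of the components of $\Gamma$, and with
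vectors $v_j$ chosen so that $v_j\cdot v_k=d_jd_k$ is B\'ezout's theorem.
This application is what is new here. It replaces the global arguments of both \cite{Je}
and \cite{HM}, and it involves no factorization over $\F_2$.
Since we do not divide out the trivial lines, there are only two kinds of singular point.

Section 2 contains the local facts about $\Gamma$. We prove them in full, but in substance
they are known: the singular points and the expansion (\ref{expansion}) are due to Janwa and
Wilson \cite{JW}, the use of the two lowest forms to control intersections goes back to
\cite{JMW} and \cite{Je}, and the parity argument in Lemma \ref{count} appears in \cite{HM}.
Section 3 proves the theorem.

We quote only the following standard results. Here $m_P$ denotes multiplicity at $P$, and
$I_P$ denotes intersection number.
\begin{itemize}
\item $I_P(G,H)$ is unchanged if a multiple of $G$ is added to $H$, or if $H$ is multiplied
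by a polynomial that does not vanish at $P$. It equals $m_P(G)m_P(H)$ if the lowest forms
of $G$ and $H$ at $P$ are coprime \cite[Section 3.3]{Fu}.
\item (B\'ezout) Distinct irreducible projective plane curves $C,C'$ over an algebraically
closed field satisfy $\sum_P I_P(C,C')=\deg C\,\deg C'$ \cite[Section 5.3]{Fu}.
\item (Lang-Weil) An absolutely irreducible polynomial in $\F_q[x,y,z]$ has
$q^{2n}+O(q^{3n/2})$ zeros in $\F_{q^n}^3$ as $n\to\infty$ \cite{LW}.
\end{itemize}

\section{The Curve of a Monomial}

In this section $d\geq3$ is any odd number.

\subsection{Singular Points}

Put $w=x+y+z$. The partial derivatives of $F$ are
$(x^\ell+w^\ell)^Q$, $(y^\ell+w^\ell)^Q$ and $(z^\ell+w^\ell)^Q$.
So $x^\ell=y^\ell=z^\ell=w^\ell\neq0$ at a singular point $P$ of $\Gamma$, and we can write
$P=(a_1:a_2:1)$ with
\[
a_1+a_2+a_3=1,\qquad a_1^\ell=a_2^\ell=a_3^\ell=1 .
\]
In particular there are finitely many singular points, so $F$ is squarefree.

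To expand $F$ at $P$, set $x=a_1+\xi$, $y=a_2+\eta$, $z=1$, and introduce the linear forms
\[
u_1=\xi/a_1,\qquad u_2=\eta/a_2,\qquad u_3=(\xi+\eta)/a_3 ,
\]
which satisfy $\sum a_ju_j=0$. Since $a_j^d=a_j$, we have
$F=1+\sum a_j(1+u_j)(1+u_j^Q)^\ell$. As $\ell$ is odd, this gives
\begin{equation}\label{expansion}
F=R+S+(\textrm{terms of degree}>Q+1),
\end{equation}
where $R=\sum a_ju_j^Q$ and $S=\sum a_ju_j^{Q+1}$.

The form $S$ is a product of $Q+1$ distinct linear factors.
Indeed, its partial derivatives are $(u_1+u_3)^Q$ and $(u_2+u_3)^Q$.
At a common zero of these the $u_j$ have a common value $u$, and then
$u=\sum a_ju_j=0$, so $\xi=\eta=0$.

We call $P$ \emph{ordinary} if $R=0$. Thus $\Gamma$ has multiplicity $Q+1$ at its ordinary
singular points, and multiplicity $Q$ at its other singular points.
The point $(1:1:1)$ is an ordinary singular point, because there $R=\xi^Q+\eta^Q+(\xi+\eta)^Q=0$.

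\begin{lemma}\label{count}
The curve $\Gamma$ has at most $\ell^2-\ell+1$ singular points, and at most $e^2-e+1$ of
them are ordinary.
\end{lemma}

Proof:
We have $R=(a_1^{1-Q}+a_3^{1-Q})\xi^Q+(a_2^{1-Q}+a_3^{1-Q})\eta^Q$.
At an ordinary point the $a_j^{Q-1}$ therefore have a common value $c$, and
$1=\sum a_j^Q=c\sum a_j=c$. So in this case $a_j^e=1$ for all $j$.

It remains to show that, for odd $m$, at most $m^2-m+1$ triples of $m$-th roots of unity
have sum 1. There are $m$ with $a_1=1$. For a fixed $a_1\neq1$ we have $a_2\neq a_3$, so
exchanging $a_2$ and $a_3$ pairs off the possible values of $a_2$.
Their number is even, hence at most $m-1$. The total is at most $m+(m-1)^2$.
\done

\subsection{Where Components Meet}

Two distinct components can meet only at singular points of $\Gamma$.

\begin{lemma}\label{local}
Let $P$ be a singular point of $\Gamma$.
\begin{enumerate}
\item[(a)] If $P$ is ordinary, then $I_P(C,C')=m_P(C)m_P(C')$ for any two distinct
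components $C,C'$.
\item[(b)] If $P$ is not ordinary, then at most two components pass through $P$.
If there are two, their intersection number at $P$ is $Q$.
\item[(c)] If there are two components in (b), and $Q=2$, then one of them is trivial.
\end{enumerate}
\end{lemma}

Proof:
(a) Up to a constant, the lowest forms of the components multiply to the squarefree form
$S$. So they are pairwise coprime.

(b) Here $R=\lambda^Q$ for a nonzero linear form $\lambda$.
Suppose that exactly $k\geq2$ components pass through $P$.
Write $F$ as a product of $k$ corresponding factors, absorbing the components that miss $P$
into one of them. After scaling, the lowest form of each factor is a positive power of $\lambda$.
Each contribution to the degree $Q+1$ part of the product contains $k-1$ of these lowest
forms, so $\lambda^{k-1}$ divides $S$. Hence $k=2$, and $F=GH$ with
\[
G=\lambda^r+G_{r+1}+\cdots,\qquad H=\lambda^s+H_{s+1}+\cdots,
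\]
where subscripts indicate degrees, $1\leq r\leq s$ and $r+s=Q$.
As $S=\lambda^rH_{s+1}+\lambda^sG_{r+1}$ is squarefree, we get $r=1$ and $s=Q-1$.
The lowest form of $H+\lambda^{Q-2}G$ is then
\[
H_Q+\lambda^{Q-2}G_2=S/\lambda ,
\]
which has degree $Q$ and is prime to $\lambda$.
Therefore $I_P(G,H)=I_P(G,H+\lambda^{Q-2}G)=Q$.

(c) We have just seen that $\lambda$ divides both $R$ and $S$.
At a zero $(\xi,\eta)\neq(0,0)$ of $\lambda$ we thus have
\[
\sum a_ju_j=\sum a_ju_j^2=\sum a_ju_j^3=0 .
\]
Let $u$ be a nonzero value among $u_1,u_2,u_3$.
The vectors $(t,t^2,t^3)$ for up to three distinct nonzero $t$ are linearly independent,
so the $a_j$ with $u_j=u$ add up to 0.
No $a_j$ is 0, and all three add up to 1. Hence exactly two indices have $u_j=u$, and the
remaining $a_j$ equals 1. This says that $P$ lies on a trivial line, which must then be
one of the two components.
\done

\section{Functions of Odd Degree}

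We can now prove the theorem of \cite{JMW}, \cite{Je} and \cite{HM}.

\begin{theorem}\label{curve}
If $d\geq3$ is odd, and is neither a Gold number nor a Kasami-Welch number, then $\Gamma$
has a nontrivial component defined over $\F_2$.
\end{theorem}

Proof:
The hypothesis says that $\ell\neq1$ and $\ell\neq Q-1$.
The Frobenius automorphism permutes the components of $\Gamma$, and we need a nontrivial
one that it fixes.

Suppose first that $Q=2$. Then $e=1$, so $(1:1:1)$ is the only ordinary point, and the
trivial lines account for its whole multiplicity 3.
Together with Lemma \ref{local}(c), this shows that no two nontrivial components meet.
By B\'ezout's theorem there is at most one. There is one, since $F$ is squarefree of degree
$d>3$, and Frobenius fixes it.

Now let $Q\geq4$. To each component $C$ attach a real vector $v(C)$, with one coordinate
for each singular point $P$ of $\Gamma$:
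\[
v_P(C)=
\begin{cases}
0&\textrm{if $P\notin C$,}\\
m_P(C)&\textrm{if $P\in C$ and $P$ is ordinary,}\\
\sqrt Q&\textrm{if $P\in C$ and $P$ is not ordinary.}
\end{cases}
\]
For $C\neq C'$, Lemma \ref{local} gives $I_P(C,C')=v_P(C)v_P(C')$, so B\'ezout's theorem reads
\[
v(C)\cdot v(C')=\deg C\,\deg C' .
\]
The degrees of the components add up to $d$. To apply Lemma \ref{unique} we must check
that $v=\sum_C v(C)$ has length less than $d$.

The coordinates of $v$ are $Q+1$ at ordinary points and at most $2\sqrt Q$ elsewhere.
Since $(Q+1)^2=4Q+(Q-1)^2$, Lemma \ref{count} gives
\[
\|v\|^2\leq4Q(\ell^2-\ell+1)+(Q-1)^2(e^2-e+1).
\]
Put $M=(Q-4)\ell+Q+2$. Subtracting from $d^2=(Q\ell+1)^2$, we obtain
\begin{equation}\label{gap}
d^2-\|v\|^2\geq Q(\ell-1)M-(Q-1)^2e(e-1).
\end{equation}
Now $\ell$ and $Q-1$ are distinct odd multiples of $e$, so one of them is at least $3e$.
\begin{itemize}
\item If $Q-1\geq3e$, then $M\geq(Q-4)e+3e=(Q-1)e$ and $\ell-1\geq e-1$.
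\item If $\ell\geq3e$, then $3M\geq(Q-4)e+3e=(Q-1)e$ and $\ell-1\geq3(e-1)$.
\end{itemize}
Either way $(\ell-1)M\geq(Q-1)e(e-1)$, so the right side of (\ref{gap}) is at least
$(\ell-1)M$, which is positive.

By Lemma \ref{unique}, exactly one component $C$ satisfies $\|v(C)\|<\deg C$.
Frobenius preserves degrees and multiplicities, so it preserves the two kinds of singular
point and the lengths of our vectors. It therefore fixes $C$.
Finally, a trivial line passes through the ordinary point $(1:1:1)$, so its vector has
length at least 1, which is its degree. Hence $C$ is nontrivial.
\done

\noindent
{\bf Remark}:
For $Q\geq4$, the right side of (\ref{gap}) equals 0 when $d$ is a Gold number, and equals
$-(Q-2)(Q^2-3Q-1)<0$ when $d$ is a Kasami-Welch number. This is where the two families drop out.
\bigskip

\noindent
{\bf Remark}:
When $e=\ell$ every singular point is ordinary, and $\|v\|<d$ is the analogue for $\Gamma$
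of an inequality in \cite{HM} comparing the squared degree with the sum of the squared
multiplicities. The weight $\sqrt Q$ lets one inequality cover the case $e<\ell$ as well.
\bigskip

We come to the theorem of Aubry, McGuire and Rodier. The passage from the curve to the
surface follows their idea \cite{AMR}, put in terms of leading forms, and the use of the
Lang-Weil bound follows Rodier \cite{FR}.

\begin{theorem}\label{main}
Let $q$ be a power of 2, and let $f\in\F_q[x]$ have odd degree $d$, where $d$ is neither a
Gold number nor a Kasami-Welch number.
Then there is an $n_0$ such that $f$ is not APN on any field $\F_{q^n}$ with $n\geq n_0$.
\end{theorem}

Proof:
If $d=1$ then $f(x+a)+f(x)$ is constant and the claim is clear, so let $d\geq3$.
Let $G\in\F_2[x,y,z]$ be an equation of the component given by Theorem \ref{curve}, and put
\[
\Phi(x,y,z)=f(x)+f(y)+f(z)+f(x+y+z).
\]
The leading form of $\Phi$, that is, its homogeneous part of highest degree, is a nonzero
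constant times $F$. Factor $\Phi$ into irreducibles over $\overline{\F}_2$.
Leading forms multiply and $F$ is squarefree, so exactly one factor $\Psi$ has leading form
divisible by $G$. Scale $\Psi$ so that one of its coefficients is 1.
Raising coefficients to the $q$-th power fixes $\Phi$ and $G$, hence also $\Psi$.
Thus $\Psi$ is an absolutely irreducible polynomial in $\F_q[x,y,z]$.

Since $G$ defines a nontrivial component, $\Psi$ is not a multiple of $x+y$, $x+z$ or $y+z$.
It therefore restricts to a nonzero polynomial on each of the planes $x=y$, $x=z$, $y=z$,
and has at most $3dq^n$ zeros in $\F_{q^n}^3$ on their union.
By the Lang-Weil bound, for every sufficiently large $n$ it has a zero
$(x,y,z)\in\F_{q^n}^3$ with distinct coordinates.
Put $a=x+y\neq0$ and $b=f(x)+f(y)$. As $\Phi(x,y,z)=0$, the equation $f(T+a)+f(T)=b$
has the three solutions $T=x,y,z$. So $f$ is not APN on $\F_{q^n}$.
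\done

\end{document}
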